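\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\D}{\mathsf D}
\newcommand{\B}{\mathfrak B}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sX}{\mathsf X}
\newcommand{\dm}{\,d\mu_n}

\begin{document}
\title{Optimal entropy decay for weighted fast diffusion\\ in the symmetry breaking range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fast diffusion equations on $\R^d$ with \emph{Caffarelli-Kohn-Nirenberg} weights. In the symmetry breaking range, the associated interpolation inequalities have non-radial optimal functions and no longer give the rate of decay of the entropy. We prove that the best constant in the \emph{entropy -- entropy production} inequality is nevertheless explicit: it is the first non-radial eigenvalue of the linearized problem, so that the asymptotic rate holds from the initial time on. This is shown for all admissible weights, in an explicit interval of exponents which contains the logarithmic Sobolev case. The interval is the whole Caffarelli-Kohn-Nirenberg interval, critical exponent included, as soon as the artificial dimension satisfies $n\ge d+13$ ($n\ge26$ if $d=2$). The proof matches a sharp inequality on the sphere, with von Mises-Fisher densities as optimal functions, with a refined logarithmic Sobolev inequality on the half-line.
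\end{abstract}

\section{Introduction and main results}\label{Sec:Intro}

\emph{Entropy methods} identify the rate of relaxation of a diffusion with the best constant in a functional inequality. For the heat equation this is the logarithmic Sobolev inequality~\cite{Stam,Gross}, and for the fast diffusion equation it is a Gagliardo-Nirenberg inequality~\cite{DD}. With power-law weights, one finds instead the weighted logarithmic Sobolev inequalities (WLS) of J.~Dolbeault and A.~Zuniga~\cite{DZ} and a family of Caffarelli-Kohn-Nirenberg inequalities (CKN), see~\cite{CKN,BDMN1}.

This correspondence gives a rate only if the self-similar profile is an optimal function. By~\cite{FS,DEL,DELM,DZ}, this happens exactly on one side of the \emph{Felli \& Schneider curve}. On the other side the optimal functions are not radial, and neither they nor the best constants are known. The self-similar profile still attracts the solutions, and M.~Bonforte, J.~Dolbeault, M.~Muratori and B.~Nazaret computed the asymptotic rate of convergence in~\cite{BDMN1,BDMN2}. They proved that the best \emph{global} rate is positive and not larger than the asymptotic one, but left its value undetermined. Since symmetry breaking means that off-centred configurations are favoured, one could expect some of them to relax more slowly than any small perturbation of the profile. Our purpose is to show that this does not happen.

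\medskip Let $d\ge2$ and assume that
\begin{equation}\label{Range}
\gamma<d\,,\qquad\gamma-2<\beta<\frac{d-2}d\,\gamma\,.
\end{equation}
The anisotropy $\alpha>0$, the \emph{artificial dimension} $n>d$ and the exponent $\eta>0$ are defined by
\[
\alpha:=1+\frac{\beta-\gamma}2\,,\qquad n:=\frac{d-\gamma}\alpha\,,\qquad\eta\,(\eta+n-2)=\frac{d-1}{\alpha^2}\,.
\]
The \emph{symmetry breaking range} is given by $\alpha^2>(d-1)/(n-1)$, that is, by $\eta<1$. With $W(x):=|x|^{2\alpha}/(2\alpha)$, the weighted diffusion equation in self-similar variables is
\begin{equation}\label{FP}
\frac{\partial v}{\partial t}=|x|^\gamma\,\nabla\cdot\Big(|x|^{-\beta}\big(\nabla v^m+v\,\nabla W\big)\Big)\,,\qquad m_1:=1-\frac1n\le m\le1\,.
\end{equation}
The endpoints $m=m_1$ and $m=1$ correspond to the critical (CKN) inequality and to (WLS). Let $U(v):=v^m/(m-1)$ if $m<1$ and $U(v):=v\log v$ if $m=1$. Given $v\ge0$, we denote by $\B$ the Barenblatt or Gaussian profile such that $U'(\B)+W$ is constant and $\int_{\R^d}(v-\B)\,|x|^{-\gamma}\,dx=0$. The \emph{relative entropy} and its production along~\eqref{FP} are
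\[
\mathcal F[v]:=\int_{\R^d}\Big(U(v)-U(\B)-U'(\B)\,(v-\B)\Big)\frac{dx}{|x|^\gamma}\,,\qquad
\mathcal I[v]:=\int_{\R^d}v\,\big|\nabla\big(U'(v)+W\big)\big|^2\,\frac{dx}{|x|^\beta}\,.
\]
We say that $v\ge0$ is \emph{admissible} if $0<\int_{\R^d}(1+W)\,v\,|x|^{-\gamma}\,dx<\infty$ and $v^{m-1/2}\in\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$, and we read $\sqrt v\,\nabla U'(v)$ as $\frac{2m}{2m-1}\,\nabla v^{m-1/2}$. Let $\mathcal K$ be the largest constant such that
\begin{equation}\label{EEP}\tag{EEP}
\mathcal I[v]\ge\mathcal K\,\mathcal F[v]\quad\mbox{for any admissible }v\,.
\end{equation}
Finally, let us define
\begin{equation}\label{kappa}
\rho:=\min\{1,\eta\}\,,\qquad c_d:=\frac{(d-1)\,(4\,d-5)}{4\,d\,(d+1)^2}\,,\qquad\kappa:=\min\Big\{1,\;\rho+c_d\,\big(n-2-\rho\,(d-2)\big)\Big\}\,,
\end{equation}
so that $0<\rho\le\kappa\le1$. Our main result is the following.

\begin{theorem}\label{Thm:Main}
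Let $d\ge2$, assume~\eqref{Range} and let $1-\kappa/n\le m\le1$. Then $\mathcal K=2\,\alpha\,\rho$, and this constant cannot be improved by prescribing the mass of $v$. Explicitly:
\begin{itemize}
\item[\rm(i)] \emph{Symmetry breaking range:} if $\eta<1$, then $\mathcal K=\sqrt{(d-2-\beta)^2+4\,(d-1)}-(d-2-\beta)$.
\item[\rm(ii)] \emph{Symmetry range:} if $\eta\ge1$, then $\mathcal K=2+\beta-\gamma$.
\end{itemize}
\end{theorem}

\noindent The new case is (i). The constant depends neither on $m$ nor on $\gamma$, and it is the asymptotic rate found in~\cite{BDMN1,BDMN2}. In case (ii) the inequality is equivalent to the optimality of radial functions in (CKN) and (WLS), proved in~\cite{DEL,DELM,DZ}. We do not use these results, and so we obtain another proof of the value of the best constants in the symmetry range. Since $c_2=1/24$ and $c_d\ge1/(d+11)$ if $d\ge3$, Theorem~\ref{Thm:Main} covers:
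\begin{itemize}
\item[$\rhd$] \emph{all exponents} $m\in[m_1,1]$ \emph{and all} $\alpha>0$, if $n\ge d+13$ and $d\ge3$, or $n\ge26$ and $d=2$;
\item[$\rhd$] \emph{all exponents} $m\in[m_1,1]$ \emph{and all} $n>d$, if $\eta\ge1-c_d\,(n-d)$;
\item[$\rhd$] \emph{all weights} satisfying~\eqref{Range}, if $m=1$, or if $d\ge3$ and $m\ge\max\big\{m_1,1-\frac1{d+39}\big\}$.
\end{itemize}
The exponents $m_1\le m<1-\kappa/n$, which occur only when $n-d$ is bounded as above, are not covered. We come back to them in Section~\ref{Sec:Open}.

\medskip It is convenient to work in the artificial dimension. We set $r:=|x|^\alpha/\sqrt\alpha$, $\omega:=x/|x|$, identify $(r,\omega)$ with the point $r\,\omega\in\R^d$, and define
\[
d\mu_n:=r^{n-1}\,dr\,d\omega\,,\qquad\D f:=\Big(\partial_rf,\;\frac1{\alpha\,r}\,\nabla_\omega f\Big)\,,
\]
where $d\omega$ is the uniform probability measure on $\Sp$. Then $W=r^2/2$, $|x|^{\gamma-\beta}\,|\nabla f|^2=\alpha\,|\D f|^2$, and $|x|^{-\gamma}\,dx$ is a multiple of $d\mu_n$. Inequality~\eqref{EEP} with constant $2\,\alpha\,\rho$ becomes
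\begin{equation}\label{EEPn}\tag{EEP$_n$}
\int v\,\big|\D\big(U'(v)+\tfrac12\,r^2\big)\big|^2\dm\ge2\,\rho\int\Big(U(v)-U(\B)-U'(\B)\,(v-\B)\Big)\dm\,.
\end{equation}
At the critical exponent it has a scale invariant form, which measures how much of the radial Sobolev constant survives symmetry breaking. Let $2^*:=2n/(n-2)$, let $\|\cdot\|_p$ be the norm of $\mathrm L^p(d\mu_n)$, and let $\mathsf S_n$ be the value of $\|\D f\|_2^2/\|f\|_{2^*}^2$ at the radial optimal function $f=(1+r^2)^{1-n/2}$.

\begin{corollary}\label{Cor:Critical}
Assume that $\eta<1$ and $\kappa=1$. Then for any $f\in C_c^\infty(\R^d)\setminus\{0\}$,
\begin{equation}\label{Critical}
\|\D f\|_2^2\ge\eta\;\mathsf S_n\,\|f\|_{2^*}^2+(1-\eta)\left(\frac{n\,(n-2)}{2\,(n-1)}\right)^{\!2}\frac{\big(\int|f|^{2\frac{n-1}{n-2}}\dm\big)^2}{\int r^2\,|f|^{2^*}\dm}\,.
\end{equation}
The inequality is false if $\eta$ is replaced by any number in $(\eta,1]$.
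\end{corollary}

Both results come from a logarithmic inequality. Let $\mathcal A$ be the set of the probability densities with respect to $d\mu_n$ of the form $u=e^{-s\,r^2/2}\,\tilde u$, where $s>0$ and $\tilde u$ is smooth, positive, constant near the origin and constant outside a ball. With $a_n:=\int e^{-r^2/2}\dm$, we set
\[
\sI[u]:=\int\frac{|\D u|^2}u\dm\,,\qquad\sX[u]:=\int u\log u\dm+\log a_n+\frac n2\,,\qquad\bar u(r):=\int_{\Sp}u(r,\omega)\,d\omega\,.
\]

\begin{theorem}\label{Thm:Log}
Let $n>d\ge2$ and $\alpha>0$. For any $u\in\mathcal A$,
\begin{equation}\label{Stam}
\sI[u]\ge\frac\rho\kappa\;n\,\exp\Big(\frac2n\,\big(\kappa\,\sX[u]+(1-\kappa)\,\sX[\bar u]\big)\Big)+\Big(1-\frac\rho\kappa\Big)\,\sI[\bar u]\,.
\end{equation}
\end{theorem}

\noindent Centred Gaussians achieve equality. If $\eta\ge1$, then $\rho=\kappa=1$ and~\eqref{Stam} is (WLS) with the radial constant.

\medskip Let us describe the mechanism. The slowest non-radial mode of the linearized equation is $r^\eta\,\omega_1$, on which $r\,\partial_r$ acts as the multiplication by $\eta$. We complete a square in the radial derivative in such a way that nothing is lost on this mode. On each sphere, this costs the variance of $\log u$. We control the variance by a sharp inequality on $\Sp$, whose remainder is an explicit function $\Phi_d$ of the entropy on the sphere. The same function, taken in dimension $n$, turns out to be exactly what is needed in the radial variable. Theorem~\ref{Thm:Log} then follows from $\Phi_n\le\Phi_d$. To reach $m<1$, we write $v$ as a superposition of exponentials of its pressure and apply~\eqref{Stam} to each of them, at its own scale.

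\medskip We now comment on earlier work. Symmetry breaking in (CKN) was found in~\cite{CW} and sharpened in~\cite{FS}. The symmetry range was determined in~\cite{DEL,DELM,DZ} by versions of the \emph{carr\'e du champ} method of~\cite{BE}. It has recently been obtained for $\mathrm L^p$ norms of the gradient in~\cite{FLZ}, through a weighted isoperimetric inequality. Related inequalities on a weighted sphere are studied in~\cite{BD}, with a best constant in the symmetry range. In the symmetry breaking range, the closest result to ours is the estimate $0<\mathcal K\le2\,\alpha\,\eta$ of~\cite{BDMN1}, see also~\cite[Theorem~1]{BDMN2}. A direct comparison with the Felli \& Schneider curve gives $\mathcal K\ge2\,\alpha\,\eta\,(\eta+n-2)/(n-1)$, which never matches the upper bound. We refer to~\cite{BJM} for spectral gaps of radial measures and to~\cite{BGL} for general background.

Several of our tools are borrowed. The remainder term of Section~\ref{Sec:Remainder} relies on the heat flow computation of~\cite{BE,DEKL}. Fields of extremals were applied to the Gaussian logarithmic Sobolev inequality in~\cite{AC}. The use of scalings and second moments to improve entropy inequalities follows~\cite{Carlen,DT}. The representation of Barenblatt profiles as mixtures of Gaussians is classical, and Lemma~\ref{Lem:Transport} is a one-dimensional transport argument in the spirit of~\cite{CNV}.

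\medskip Section~\ref{Sec:Tools} contains the inequalities on the sphere and on the half-line. They are combined in Section~\ref{Sec:Log} to prove Theorem~\ref{Thm:Log}. Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Critical} are proved in Section~\ref{Sec:FD}, and Section~\ref{Sec:Flows} deals with the flows. The properties of $\Phi_\nu$ are checked in Appendix~\ref{App}.

\section{An inequality on the sphere and its radial counterpart}\label{Sec:Tools}

\subsection{A family of special functions}

Let $\nu\ge2$ be a real number and let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_{\nu/2-1}$. We recall from~\cite{Watson} that the entire solution of $4\,\zeta\,Z''+2\,\nu\,Z'=Z$ with $Z(0)=1$ satisfies
\begin{equation}\label{Z}
Z(\zeta)=\prod_{i\ge1}\Big(1+\frac\zeta{j_i^2}\Big)\,,\qquad Z(z^2)=\int_{-1}^1e^{z\,t}\,d\pi_\nu(t)\,,
\end{equation}
where $\pi_\nu$ is the probability measure proportional to $(1-t^2)^{(\nu-3)/2}\,dt$. If $\nu=d$, then $Z(z^2)=\int_{\Sp}e^{z\,\omega_1}\,d\omega$. For $\zeta>-j_1^2$ we set $\ell(\zeta):=\log Z(\zeta)$ and $y(\zeta):=2\,\zeta\,\ell'(\zeta)$. For $h\ge0$ we define
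\begin{equation}\label{Phi}
\Phi_\nu(h):=\sup_{\zeta>-j_1^2}\Big\{\big(h+\ell(\zeta)\big)^2+2\,(\nu-2)\,\ell(\zeta)+2\,y(\zeta)-\zeta\Big\}\,.
\end{equation}
The choice $\zeta=0$ shows that $\Phi_\nu(h)\ge h^2$. The following facts are proved in Appendix~\ref{App}.

\begin{lemma}\label{Lem:Phi}
The supremum in~\eqref{Phi} is achieved at some $\zeta\ge0$, the function $\Phi_\nu$ is of class $C^1$, and $\Phi_\nu(0)=0$. Moreover, for any $h\ge0$:
\begin{itemize}
\item[\rm(i)] $\Phi_\nu(\lambda\,h)\le\lambda^2\,\Phi_\nu(h)$ if $0\le\lambda\le1$;
\item[\rm(ii)] $\Phi_\nu'(h)\le4\,h+2\,\Phi_\nu(h)/(\nu-1)$;
\item[\rm(iii)] $\Phi_n(h)\le\Phi_d(h)$ if $n\ge d$.
\end{itemize}
\end{lemma}

\subsection{Fisher information, entropy and variance on the sphere}

For a smooth positive probability density $u$ on $(\Sp,d\omega)$, let
\[
\sJ[u]:=\int_{\Sp}\frac{|\nabla u|^2}u\,d\omega\,,\qquad\sH[u]:=\int_{\Sp}u\log u\,d\omega\,,\qquad\sV[u]:=\int_{\Sp}u\,\big(\log u-\sH[u]\big)^2\,d\omega\,.
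\]

\begin{proposition}\label{Prop:Sphere}
If $d\ge2$, then $\sJ[u]-\sV[u]-2\,(d-2)\,\sH[u]\ge\Phi_d\big(\sH[u]\big)$.
\end{proposition}

\begin{proof}
We take $\nu=d$, fix $z\ge0$, and write $Z$, $\ell$, $y$ for the values at $\zeta=z^2$. We claim that
\begin{equation}\label{G}
\mathcal G[f]:=\int_{\Sp}\Big(4\,|\nabla f|^2-f^2\,(\log f^2)^2-2\,(d-2)\,f^2\log f^2\Big)\,d\omega\ge Z\,(2\,y-z^2)
\end{equation}
for any $f\in\mathrm H^1(\Sp)$ with $\int f^2\,d\omega=Z$. For $f^2=Z\,u$, this reads
\[
\sJ-\sV-(\sH+\ell)^2-2\,(d-2)\,(\sH+\ell)\ge2\,y-z^2\,,
\]
and the proposition follows by optimizing over $z$.

\emph{Step 1: a minimizer.} The nonlinear terms in $\mathcal G$ are $C^1$ functions of $f$, bounded by $C_\varepsilon\,(1+|f|^{2+\varepsilon})$ for any $\varepsilon>0$. By the Gagliardo-Nirenberg inequality and Rellich's theorem, $\mathcal G$ has a minimizer under the constraint. By symmetrization~\cite{Baernstein}, we can choose it to be a nonnegative, nonincreasing function of the polar angle $\theta\in[0,\pi]$. With $\varphi:=\log f^2$, it solves
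\[
-\,4\,\Delta f=\big(\varphi^2+2\,(d-1)\,\varphi+\lambda\big)\,f
\]
for some $\lambda\in\R$. By elliptic regularity $f$ is of class $C^2$. The right-hand side is bounded from below by $-\,C\,f$, so $f>0$ by the strong maximum principle. Hence $\varphi$ is smooth and
\begin{equation}\label{EL}
2\,\Delta\varphi+2\,(d-1)\,\varphi+|\nabla\varphi|^2+\varphi^2=-\,\lambda\,.
\end{equation}

\emph{Step 2: the monotone solutions of~\eqref{EL}.} Let $A:=\varphi''+\varphi$ and $B:=\varphi'\cot\theta+\varphi$. These functions are continuous on $[0,\pi]$, with $A(0)=B(0)$ and $B'=(A-B)\cot\theta$. Let $T:=A+(d-2)\,B=\Delta\varphi+(d-1)\,\varphi$. Differentiating~\eqref{EL}, and using $A-B=T-(d-1)\,B$, we find that
\begin{equation}\label{System}
T'=-\,\varphi'A\,,\qquad\big((A-B)\,\sin^{d-1}\theta\big)'=-\,\varphi'A\,\sin^{d-1}\theta\,.
\end{equation}
Since $(d-1)\,A=T+(d-2)\,(A-B)$ and $\varphi'\le0$, this gives
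\[
A(\theta)=A(0)+\frac1{d-1}\int_0^\theta\left(1+(d-2)\,\frac{\sin^{d-1}t}{\sin^{d-1}\theta}\right)|\varphi'(t)|\,A(t)\,dt\,.
\]
The kernel is nonnegative, and it is bounded as long as $\theta$ stays away from $\pi$. If $A(0)\neq0$, then $A$ has no first zero in $(0,\pi)$ and keeps a strict sign. The second equation in~\eqref{System} gives $\int_0^\pi\varphi'A\,\sin^{d-1}\theta\,d\theta=0$, so $\varphi$ is constant, and $\varphi=\ell$ by the constraint. If $A(0)=0$, then $A\equiv0$ by Gronwall's lemma. Since $\varphi'(0)=0$, $\varphi$ is then a nonnegative multiple of $\cos\theta$, and $\varphi=z\cos\theta$ by the constraint.

\emph{Step 3: the value of the minimum.} If $\varphi=z\cos\theta$, then $|\nabla\varphi|^2+\varphi^2=z^2$ and
\[
\int e^\varphi\,|\nabla\varphi|^2\,d\omega=(d-1)\int e^\varphi\,\varphi\,d\omega=(d-1)\,y\,Z\,,
\]
so that $\mathcal G=Z\,(2\,y-z^2)$. If $\varphi=\ell$, then $\mathcal G=-\,Z\,\big(\ell^2+2\,(d-2)\,\ell\big)$. This is at least $Z\,(2\,y-z^2)$ because $\Phi_d(0)=0$. The claim~\eqref{G} follows.
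\end{proof}

\subsection{A remainder term in the logarithmic Sobolev inequality on the sphere}\label{Sec:Remainder}

The sharp logarithmic Sobolev inequality on $\Sp$ is $\sJ\ge2\,(d-1)\,\sH$, see~\cite{MW}. We need a remainder term expressed with $\Phi_d$.

\begin{lemma}\label{Lem:Remainder}
If $d\ge2$ and $c_d$ is given by~\eqref{kappa}, then $\dfrac{\sJ[u]}{d-1}-2\,\sH[u]\ge c_d\,\Phi_d\big(\sH[u]\big)$.
\end{lemma}

\begin{proof}
Let $N:=d-1$. We evolve $u=f^2$ by the heat flow on $\Sp$. Then $\sJ$ and $\sH$ tend to $0$ as $t\to+\infty$, and
\[
\frac{d\sH}{dt}=-\,\sJ\,,\qquad-\frac18\,\frac{d\sJ}{dt}=\int(\Delta f)^2\,d\omega+\int\Delta f\,\frac{|\nabla f|^2}f\,d\omega\,.
\]
Let $\mathrm L$ and $\mathrm M$ be the trace free parts of the Hessian of $f$ and of $\nabla f\otimes\nabla f/f$, so that $\|\mathrm M\|^2=\frac{N-1}N\,|\nabla f|^4/f^2$. An integration by parts and, for $N\ge2$, Bochner's formula give
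\begin{align*}
\int\Delta f\,\frac{|\nabla f|^2}f\,d\omega&=\frac N{N+2}\int\Big(\frac{|\nabla f|^4}{f^2}-2\,\mathrm L:\mathrm M\Big)\,d\omega\,,\\
\int(\Delta f)^2\,d\omega&=\frac N{N-1}\int\|\mathrm L\|^2\,d\omega+N\int|\nabla f|^2\,d\omega\,.
\end{align*}
Completing the square in $\mathrm L$, we obtain
\[
-\frac18\,\frac{d\sJ}{dt}\ge N\int|\nabla f|^2\,d\omega+\frac{4\,N-1}{(N+2)^2}\int\frac{|\nabla f|^4}{f^2}\,d\omega\,.
\]
If $N=1$, then $\mathrm L=\mathrm M=0$ and the same estimate follows from Wirtinger's inequality. By the Cauchy-Schwarz inequality the last integral is at least $\sJ^2/16$. Therefore
\begin{equation}\label{Deficit}
-\frac d{dt}\Big(\frac\sJ N-2\,\sH\Big)\ge\frac{4\,N-1}{2\,N\,(N+2)^2}\,\sJ^2=c_d\,\frac{2\,d}{N^2}\,\sJ^2\,.
\end{equation}
In particular $\sJ/N\ge2\,\sH$. Proposition~\ref{Prop:Sphere} gives $\sJ\ge2\,(N-1)\,\sH+\Phi_d(\sH)$. Adding these two inequalities and using Lemma~\ref{Lem:Phi}~(ii), we get
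\[
\frac dN\,\sJ\ge2\,N\,\sH+\Phi_d(\sH)\ge\frac N2\,\Phi_d'(\sH)\,.
\]
The right-hand side of~\eqref{Deficit} is thus at least $c_d\,\Phi_d'(\sH)\,\sJ=-\,c_d\,\frac d{dt}\Phi_d(\sH)$. We conclude by integrating over $t\in(0,+\infty)$.
\end{proof}

\subsection{A refined logarithmic Sobolev inequality on the half-line}

Let $g(r):=r^{n-1}\,e^{-r^2/2}/a_n$, which is a probability density on $(0,+\infty)$.

\begin{proposition}\label{Prop:Radial}
Let $n>2$. Let $w\in C^1([0,+\infty))$ be positive and, for large $r$, proportional to $e^{c\,r^2}$ with $c<1/2$. Set $q:=r\,w'/w$ and $M_\infty:=\int_0^\infty w\,g\,dr$. For any measurable function $h\ge0$,
\begin{equation}\label{Radial}
\int_0^\infty\Big(q^2-2\,q\,h+\Phi_n(h)\Big)\,\frac{w\,g}{r^2}\,dr\ge2\int_0^\infty w\,\log\Big(\frac w{M_\infty}\Big)\,g\,dr\,.
\end{equation}
\end{proposition}

\noindent The usual logarithmic Sobolev inequality for radial functions is the case $h=0$.

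\begin{proof}
The integrand on the left is nonnegative because $\Phi_n(h)\ge h^2$. Let us replace $w(r)$ by $w(\min\{r,r_0\})$ and $h$ by $h\,\mathbf 1_{r<r_0}$. The left-hand side does not increase, and the right-hand side converges to its original value as $r_0\to+\infty$. So we may assume that $w$ is piecewise $C^1$ and constant for large $r$. We take $\nu=n$. By~\eqref{Phi}, for any $\zeta>-j_1^2$,
\begin{equation}\label{Pointwise}
q^2-2\,q\,h+\Phi_n(h)\ge(q-h-\ell)^2+2\,(q+n-2)\,\ell+2\,y-\zeta\,.
\end{equation}
We are going to choose $\zeta=\zeta(r)$ so that the last three terms produce the entropy, up to an exact derivative.

\emph{Step 1: the choice of $\zeta$.} Let $M(r):=\int_0^rw\,g\,ds$ and $Q(r,b):=\int_0^rZ(b\,s^2)\,g(s)\,ds$. For $0<s<r$, the product formula in~\eqref{Z} shows that $b\mapsto Z(b\,s^2)/Z(b\,r^2)$ has a negative derivative on $(-j_1^2/r^2,+\infty)$ and decreases from $+\infty$ to $0$. The same is then true of $b\mapsto Q(r,b)/Z(b\,r^2)$. Hence
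\begin{equation}\label{Match}
\frac{Q(r,b)}{Z(b\,r^2)}=\frac{M(r)}{w(r)}
\end{equation}
defines a continuous, piecewise $C^1$ function $b=b(r)$. We take $\zeta(r):=b(r)\,r^2$, so that $\ell=\log w+\log(Q/M)$.

\emph{Step 2: an exact derivative.} Consider
\[
\Psi(r,b):=\frac{2\,w\,g}r\,\ell(b\,r^2)+M\left(2\,\log\frac{Q(r,b)}M-b\right).
\]
We have $2\,\partial_bQ=Q-2\,r\,g\,Z'(b\,r^2)$. Indeed both sides vanish at $r=0$, and they have the same $r$-derivative by the equation for $Z$. It follows that
\[
\partial_b\Psi=2\,r\,g\,\ell'(b\,r^2)\,\Big(w-\frac{M\,Z(b\,r^2)}Q\Big)\,,
\]
which vanishes at $b=b(r)$. By~\eqref{Match}, $\partial_r\log(Q/M)$ also vanishes at $b=b(r)$. Therefore
\begin{align*}
\frac d{dr}\,\Psi\big(r,b(r)\big)&=\frac{2\,w\,g}{r^2}\,\Big((q+n-2-r^2)\,\ell+y\Big)+w\,g\,\Big(2\,\log\frac QM-b\Big)\\
&=\frac{w\,g}{r^2}\,\Big(2\,(q+n-2)\,\ell+2\,y-\zeta\Big)-2\,g\,w\log w\,.
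\end{align*}
In view of~\eqref{Pointwise}, it remains to prove that $\Psi(r,b(r))$ tends to $0$ as $r\to0$ and to $-\,2\,M_\infty\log M_\infty$ as $r\to+\infty$.

\emph{Step 3: the boundary terms.} Divide both sides of~\eqref{Match} by $\int_0^rg\,ds$ and let $r\to0$. The right-hand side tends to $1$. For $b=\zeta/r^2$ with $\zeta$ fixed, the left-hand side tends to $n\int_0^1Z(\zeta\,t^2)\,t^{n-1}\,dt/Z(\zeta)$. This limit is smaller than $1$ if $\zeta>0$ and larger than $1$ if $\zeta<0$. By monotonicity, $\zeta(r)\to0$. Hence $\ell\to0$, $\log(Q/M)$ is bounded, and $\Psi=O(r^{n-2})\to0$.

As $r\to+\infty$, the right-hand side of~\eqref{Match} has a positive limit, while the left-hand side tends to $0$ for any fixed $b>0$. Thus $\limsup b(r)\le0$, and $b(r)\to0$ because $b(r)>-j_1^2/r^2$. By dominated convergence, $Q(r,b(r))\to1$. So $\ell$ is bounded and $\Psi\to-\,2\,M_\infty\log M_\infty$.
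\end{proof}

\section{Logarithmic inequalities beyond the Felli \& Schneider curve}\label{Sec:Log}

\subsection{The scale invariant inequality}

Throughout this section $t:=\rho/\kappa\in(0,1]$, and $\Theta[u]:=\int r^2\,u\dm$.

\begin{proof}[Proof of Theorem~\ref{Thm:Log}]
We write $u(r,\omega)=\bar u(r)\,u_r(\omega)$, so that $u_r$ is a probability density on $\Sp$. Let $J(r):=\sJ[u_r]$, $h(r):=\sH[u_r]$ and $V(r):=\sV[u_r]$. These functions vanish for small and for large $r$. Let $w:=a_n\,e^{r^2/2}\,\bar u$ and $q:=r\,w'/w$. Then $w\,g=\bar u\,r^{n-1}$ and $\int_0^\infty w\,g\,dr=1$. We have
\[
\sX[u]-\sX[\bar u]=\int_0^\infty h\,w\,g\,dr\,,\qquad\sI[u]-\sI[\bar u]=\int_0^\infty\Big(S+\frac J{\alpha^2}\Big)\,\frac{w\,g}{r^2}\,dr\,,
\]
where $S(r):=\int_{\Sp}(r\,\partial_ru_r)^2/u_r\,d\omega$. Since $r\,h'=\int_{\Sp}r\,\partial_ru_r\,(\log u_r-h)\,d\omega$, we get
\[
S-2\,\rho\,r\,h'+\rho^2\,V=\int_{\Sp}u_r\,\Big(r\,\partial_r\log u_r-\rho\,(\log u_r-h)\Big)^2\,d\omega\ge0\,.
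\]
An integration by parts gives
\[
\int_0^\infty r\,h'\,\frac{w\,g}{r^2}\,dr=\int_0^\infty h\,\big(r^2-q-n+2\big)\,\frac{w\,g}{r^2}\,dr\,.
\]
As $\rho\le\eta$, we also have $\alpha^{-2}\ge\rho\,(\rho+n-2)/(d-1)$. Altogether,
\begin{equation}\label{Slices}
\sI[u]-\sI[\bar u]\ge2\,\rho\,\big(\sX[u]-\sX[\bar u]\big)+\rho\int_0^\infty\big(E-2\,q\,h\big)\,\frac{w\,g}{r^2}\,dr
\end{equation}
with
\begin{align*}
E&:=\frac{\rho+n-2}{d-1}\,J-\rho\,V-2\,(n-2)\,h\\
&\phantom{:}=\rho\,\big(J-V-2\,(d-2)\,h\big)+\big(n-2-\rho\,(d-2)\big)\Big(\frac J{d-1}-2\,h\Big)\,.
\end{align*}
By Proposition~\ref{Prop:Sphere}, Lemma~\ref{Lem:Remainder} and~\eqref{kappa}, we have $E\ge\kappa\,\Phi_d(h)$. By Lemma~\ref{Lem:Phi}~(i) and~(iii), $E\ge\Phi_n(\kappa\,h)/\kappa$. Hence
\[
\rho\,(E-2\,q\,h)\ge t\,\big(\Phi_n(\kappa\,h)-2\,q\,\kappa\,h\big)\,.
\]
We now apply Proposition~\ref{Prop:Radial} with $\kappa\,h$ in place of $h$. The last term in~\eqref{Slices} is at least
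\begin{multline*}
t\left(2\int_0^\infty g\,w\log w\,dr-\int_0^\infty q^2\,\frac{w\,g}{r^2}\,dr\right)\\
=t\,\Big(\big(2\,\sX[\bar u]-n+\Theta[u]\big)-\big(\sI[\bar u]-2\,n+\Theta[u]\big)\Big)=t\,\big(n+2\,\sX[\bar u]-\sI[\bar u]\big)\,.
\end{multline*}
With $X_\kappa:=\kappa\,\sX[u]+(1-\kappa)\,\sX[\bar u]$, we have shown that
\[
\sI[u]-(1-t)\,\sI[\bar u]\ge t\,(n+2\,X_\kappa)\,.
\]
If $u$ is replaced by $\lambda^n\,u(\lambda\,\cdot)\in\mathcal A$, the left-hand side is multiplied by $\lambda^2$ and $X_\kappa$ becomes $X_\kappa+n\log\lambda$. The choice $\lambda=e^{-X_\kappa/n}$ gives~\eqref{Stam}.
\end{proof}

\subsection{An improved Gaussian form}

\begin{corollary}\label{Cor:Gauss}
Let $K\ge\frac n\kappa-\frac n2$. For any $u\in\mathcal A$ and $s>0$, with $X:=\sX[u]-\frac n2\log s$,
\begin{equation}\label{Gauss}
\int u\,\big|\D\big(\log u+\tfrac s2\,r^2\big)\big|^2\dm\ge\rho\,s\,\Big(s\,\Theta[u]-n+2\,K\,\big(e^{X/K}-1\big)\Big)\,.
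\end{equation}
\end{corollary}

\begin{proof}
By scaling we may take $s=1$. The left-hand side is then $\sI[u]-2\,n+\Theta[u]$. Since $K\,(e^{X/K}-1)$ is nonincreasing in $K$, we may also take $K=n\,(2-\kappa)/(2\,\kappa)$.

Write $\Theta[u]=n\,b$. The Cauchy-Schwarz inequality gives $\sI[\bar u]\ge n/b$. The relative entropy of $\bar u$ with respect to the Gaussian with the same second moment is nonnegative, which gives $\sX[\bar u]\ge-\frac n2\log b$. Using~\eqref{Stam} and $1-\rho=t\,(1-\kappa)+1-t$, we obtain
\begin{align*}
\frac1n\,\big(\sI[u]+(1-\rho)\,\Theta[u]\big)&\ge t\,\Big(e^{2\kappa X/n}\,b^{\kappa-1}+(1-\kappa)\,b\Big)+(1-t)\,\Big(b+\frac1b\Big)\\
&\ge t\,(2-\kappa)\,e^{X/K}+2\,(1-t)\,,
\end{align*}
by the inequality between weighted arithmetic and geometric means. Since $n\,t\,(2-\kappa)=2\,\rho\,K$ and $2\,n\,t=\rho\,(2\,K+n)$, this is~\eqref{Gauss}.
\end{proof}

\section{From logarithmic inequalities to fast diffusion}\label{Sec:FD}

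\subsection{A one-dimensional inequality}

\begin{lemma}\label{Lem:Transport}
Let $K>1$ and $C>0$. Let $G$ be a smooth positive function on $(0,+\infty)$ such that $G(s)\sim s^K$ as $s\to0$ and $\int_0^\infty G(s)\,\frac{ds}s=\Gamma(K)\,C^{-K}$. With $X(s):=s\,G'/G-K-\log(G/s^K)$, we have
\[
\int_0^\infty G\,e^{X/K}\,\frac{ds}{s^2}\ge\Gamma(K-1)\,C^{1-K}\,.
\]
\end{lemma}

\begin{proof}
Define an increasing diffeomorphism $\tau$ of $(0,+\infty)$ by
\[
\int_0^{\tau(s)}\sigma^{K-1}\,e^{-C\sigma}\,d\sigma=\int_0^sG(\sigma)\,\frac{d\sigma}\sigma\,.
\]
Then $G=\tau^K\,e^{-C\tau}\,j$ with $j:=s\,\tau'/\tau$, and $\tau(s)\sim s$ as $s\to0$. Using $e^x\ge1+x$ and then $-\log j\ge1-j$, we get
\[
\frac{K\,\tau}s\,e^{X/K}\ge K+X+K\log\frac\tau s=\frac{s\,G'}G+C\,\tau-\log j\ge\frac{s\,G'}G-j+C\,\tau+1\,.
\]
After a multiplication by $G/(s\,\tau)$, this becomes
\[
K\,\frac G{s^2}\,e^{X/K}\ge\Big(\frac G\tau\Big)'+\Big(C+\frac1\tau\Big)\,\frac Gs\,.
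\]
The function $G/\tau$ is positive and tends to $0$ as $s\to0$. By the definition of $\tau$, the integral of the last term is $\big(\Gamma(K)+\Gamma(K-1)\big)\,C^{1-K}=K\,\Gamma(K-1)\,C^{1-K}$.
\end{proof}

\subsection{The entropy -- entropy production inequality}\label{Sec:Lower}

We now prove~\eqref{EEPn} under the assumptions of Theorem~\ref{Thm:Main}. Let us say that $v$ is \emph{regular} if it is smooth, positive, and coincides with one stationary profile near the origin and outside a ball. The mass of this profile may differ from the mass of $v$.

\medskip\noindent\emph{Step 1: regular functions, $m=1$.} By homogeneity we may assume that $v\in\mathcal A$. Its relative entropy is $\sX[v]+(\Theta[v]-n)/2$. Hence~\eqref{EEPn} follows from~\eqref{Gauss} with $s=1$ and from $K\,(e^{X/K}-1)\ge X$.

\medskip\noindent\emph{Step 2: regular functions, $m<1$.} Let $\delta:=1/(1-m)$ and $K:=\delta-n/2$. The assumption $m\ge1-\kappa/n$ means that $K\ge n/\kappa-n/2$. In particular $K>1$. We introduce the \emph{pressure} $P:=-\,U'(v)>0$, so that $v=(\delta-1)^\delta\,P^{-\delta}$. The function $\psi:=P-r^2/2$ is smooth, and constant near the origin and outside a ball. Let $P_\star=C+r^2/2$ be the pressure of $\B$, and set
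\[
\mathcal E[P]:=\int\Big(\frac{r^2}2\,P^{-\delta}-\frac\delta{\delta-1}\,P^{1-\delta}\Big)\dm\,.
\]
Since $v$ and $\B$ have the same mass,~\eqref{EEPn} amounts to
\begin{equation}\label{Pressure}
\int P^{-\delta}\,|\D\psi|^2\dm\ge2\,\rho\,\big(\mathcal E[P]-\mathcal E[P_\star]\big)\,.
\end{equation}
We shall repeatedly use the formula $\Gamma(a)\,P^{-a}=\int_0^\infty s^{a-1}\,e^{-sP}\,ds$. It gives
\begin{equation}\label{Star}
\int P_\star^{-\delta}\dm=\frac{a_n}{\Gamma(\delta)}\,\Gamma(K)\,C^{-K}\,,\qquad\mathcal E[P_\star]=-\,\frac{a_n}{\Gamma(\delta)}\,K\,\Gamma(K-1)\,C^{1-K}\,.
\end{equation}

Let $L(s):=\int e^{-sP}\dm$ and $G(s):=s^\delta\,L(s)/a_n$. Since $\psi$ is bounded, $G(s)\sim s^K$ as $s\to0$. The equality of the masses gives $\int_0^\infty G\,\frac{ds}s=\Gamma(K)\,C^{-K}$. The density $u_s:=e^{-sP}/L(s)$ belongs to $\mathcal A$, and $\int u_s\log u_s\dm=s\,L'/L-\log L$. Therefore
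\[
\sX[u_s]-\frac n2\,\log s=\frac{s\,G'}G-K-\log\frac G{s^K}=X(s)\,,
\]
with the notation of Lemma~\ref{Lem:Transport}. We apply~\eqref{Gauss} to $u_s$, with the same $s$. As $n+2\,K=2\,\delta$, the result is
\[
s^2\int e^{-sP}\,|\D\psi|^2\dm\ge\rho\left(s^2\int r^2\,e^{-sP}\dm-2\,\delta\,s\,L(s)+2\,K\,s\,L(s)\,e^{X(s)/K}\right).
\]
We multiply by $s^{\delta-3}/\Gamma(\delta)$ and integrate over $s\in(0,+\infty)$, to find
\[
\int P^{-\delta}\,|\D\psi|^2\dm\ge2\,\rho\left(\mathcal E[P]+\frac{a_n\,K}{\Gamma(\delta)}\int_0^\infty G\,e^{X/K}\,\frac{ds}{s^2}\right).
\]
Lemma~\ref{Lem:Transport} and~\eqref{Star} now give~\eqref{Pressure}.

\medskip\noindent\emph{Step 3: admissible functions.} Let $v$ be admissible with $\mathcal I[v]<\infty$, and write $v=f^{2p}$ with $p=1/(2\,m-1)$. Then the norm
\[
\|f\|:=\|\D f\|_2+\Big(\int(1+r^2)\,|f|^{2p}\dm\Big)^{1/(2p)}
\]
is finite. In this norm $f$ is the limit of the functions $\min\{(f-\varepsilon)_+,1/\varepsilon\}$, which belong to $\mathrm L^2\cap\mathrm L^\infty(d\mu_n)$. These can be cut off at infinity, cut off at the origin because $n>2$, and mollified. So $f$ is a limit of nonnegative functions $f_k\in C_c^\infty(\R^d\setminus\{0\})$.

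Let $\B_k$ be stationary profiles whose masses tend to $0$. Then $\|\B_k^{m-1/2}\|\to0$, where we use $K>1$ if $m<1$. The functions $v_k:=(f_k+\B_k^{m-1/2})^{2p}$ are regular. The mass and the left-hand side of~\eqref{EEPn} are continuous with respect to $\|\cdot\|$. The right-hand side has a nonnegative integrand, so Fatou's lemma applies along a subsequence which converges almost everywhere. This proves~\eqref{EEPn}, that is, $\mathcal K\ge2\,\alpha\,\rho$.

\subsection{Optimality}\label{Sec:Upper}

Assume that~\eqref{EEPn} holds with a constant $\rho'$ in place of $\rho$, for all admissible functions of a given mass.

We first take $v=\lambda^n\,\B(\lambda\,\cdot)$ and let $\lambda\to0$. With $\Theta:=\int r^2\,\B\dm$, the left-hand side equals $\big(1-\lambda^{2-n(1-m)}\big)^2\,\lambda^{-2}\,\Theta$. Since $n\,(1-m)\le1$, the integral on the right is $\lambda^{-2}\,\Theta/2+O(\lambda^{-1})$. Hence $\rho'\le1$. These test functions also show that the constant is not larger in the interior of the symmetry range, contrary to what is stated in Theorem~1~(iii) of the arXiv version of~\cite{BDMN2}.

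Next let $\eta<1$. As in~\cite{BDMN1}, we linearize. Let $v=\B+\varepsilon\,\phi/U''(\B)$, where $\phi\in C_c^\infty(\R^d\setminus\{0\})$ is odd in $\omega_1$. Since $1/U''(\B)=-\,\partial_r\B/r$, the limit $\varepsilon\to0$ gives
\begin{equation}\label{Linear}
\int\B\,|\D\phi|^2\dm\ge\rho'\int\phi^2\,\frac{|\partial_r\B|}r\dm\,.
\end{equation}
By truncation this extends to $\phi=r^\eta\,\omega_1$, because $\int\B\,r^{2\eta-2}\dm$ is finite. By the definition of $\eta$, this function solves $\partial_r^2\phi+\frac{n-1}r\,\partial_r\phi+\frac1{\alpha^2r^2}\,\Delta_\omega\phi=0$. An integration by parts then shows that the left-hand side of~\eqref{Linear} is $\eta$ times the integral on the right. Hence $\rho'\le\eta$, and the proof of Theorem~\ref{Thm:Main} is complete.\qed

\subsection{The critical case}

\begin{proof}[Proof of Corollary~\ref{Cor:Critical}]
As $\kappa=1$, we can take $\delta=n$, and $|f|=P^{1-n/2}$. Expanding the square and integrating by parts, we find that
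\[
\int P^{-n}\,|\D\psi|^2\dm=\frac{4\,\|\D f\|_2^2}{(n-2)^2}+2\,\mathcal E[P]\,,\qquad2\,\mathcal E[P]=\int r^2\,|f|^{2^*}\dm-\frac{2\,n}{n-1}\int|f|^{2\frac{n-1}{n-2}}\dm\,.
\]
For $P=P_\star$ the first integral vanishes, so that $-\,2\,\mathcal E[P_\star]=4\,\mathsf S_n\,\|f\|_{2^*}^2/(n-2)^2$. Thus~\eqref{Pressure} is equivalent to
\[
\|\D f\|_2^2\ge\eta\,\mathsf S_n\,\|f\|_{2^*}^2-(1-\eta)\,\frac{(n-2)^2}2\,\mathcal E[P]\,.
\]
The dilations $f\mapsto\lambda^{1-n/2}\,f(\cdot/\lambda)$ preserve $\|\D f\|_2$ and $\|f\|_{2^*}$. They multiply the two terms of $\mathcal E[P]$ by $\lambda^2$ and $\lambda$. Optimizing over $\lambda$ gives~\eqref{Critical}.

Conversely, assume that~\eqref{Critical} holds with some $\rho'\le1$ in place of $\eta$. The same computation, and the approximation by the functions $f_k$ of Section~\ref{Sec:Lower}, give~\eqref{EEPn} with constant $\rho'$. By Section~\ref{Sec:Upper}, $\rho'\le\eta$.
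\end{proof}

\section{Consequences for the weighted flows}\label{Sec:Flows}

\subsection{Global rates of decay}

If $m<1$, we consider the solutions of~\eqref{FP} constructed in~\cite{BDMN2}, whose initial datum lies between two Barenblatt profiles. By~\cite[Corollary~2]{BDMN2}, after a change of normalization, they satisfy $\mathcal F[v(t)]\le\mathcal F[v(0)]\,e^{-\mathcal Kt}$, where $\mathcal K$ is the best constant in~\eqref{EEP}. If $m=1$, the same estimate holds for any initial datum with finite entropy, see~\cite[Chapter~5]{BGL}. Theorem~\ref{Thm:Main} therefore has the following consequence.

\begin{corollary}\label{Cor:Decay}
In the symmetry breaking range, and for $1-\kappa/n\le m\le1$, these solutions satisfy
\[
\mathcal F[v(t)]\le\mathcal F[v(0)]\,e^{-\,2\,\alpha\,\eta\,t}\quad\forall\,t\ge0\,.
\]
\end{corollary}

\noindent For $m<1$, the same exponent was obtained in~\cite{BDMN1,BDMN2} with a prefactor depending on the initial datum in a non-explicit way.

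\subsection{Hypercontractivity}

Let $m=1$ and normalize $\B$ so that $d\sigma:=\B\,|x|^{-\gamma}\,dx$ is a probability measure. Let $(\mathsf T_t)_{t\ge0}$ be the weighted Ornstein-Uhlenbeck semigroup on $\mathrm L^2(d\sigma)$, associated with the Dirichlet form $\int_{\R^d}|\nabla f|^2\,|x|^{\gamma-\beta}\,d\sigma$.

\begin{corollary}\label{Cor:Hyper}
In the symmetry breaking range, and for $1<p<q<\infty$, $\mathsf T_t$ is a contraction from $\mathrm L^p(d\sigma)$ to $\mathrm L^q(d\sigma)$ if and only if $e^{2\alpha\eta t}\ge(q-1)/(p-1)$.
\end{corollary}

\begin{proof}
Written for $v=f^2\,\B$, Theorem~\ref{Thm:Main} is the logarithmic Sobolev inequality
\[
\int_{\R^d}|\nabla f|^2\,|x|^{\gamma-\beta}\,d\sigma\ge\frac{\alpha\,\eta}2\int_{\R^d}f^2\,\log\left(\frac{f^2}{\int_{\R^d}f^2\,d\sigma}\right)d\sigma\,.
\]
The condition is thus sufficient by Gross' theorem~\cite{Gross}. Conversely, we test the contraction property with $1+\varepsilon\,\phi$, where $\phi$ is bounded with zero average. At order $\varepsilon^2$ we get $(q-1)\int|\mathsf T_t\phi|^2\,d\sigma\le(p-1)\int\phi^2\,d\sigma$. By density this applies to $\phi=r^\eta\,\omega_1$, whose Rayleigh quotient is $\alpha\,\eta$ by Section~\ref{Sec:Upper}. The spectral theorem and Jensen's inequality give $\int|\mathsf T_t\phi|^2\,d\sigma\ge e^{-2\alpha\eta t}\int\phi^2\,d\sigma$, which concludes the proof.
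\end{proof}

\subsection{The remaining exponents}\label{Sec:Open}

When $\kappa<1$, we have not determined $\mathcal K$ for $m_1\le m<1-\kappa/n$. The restriction comes from the estimate $E\ge\kappa\,\Phi_d(h)$, which treats each sphere separately, and the constant $c_d$ has not been optimized. We expect that $\mathcal K=2\,\alpha\,\eta$ for these exponents too, but we have no proof of it.

\appendix
\section{Properties of the functions \texorpdfstring{$\Phi_\nu$}{Phi}}\label{App}

\begin{proof}[Proof of Lemma~\ref{Lem:Phi}]
The equation for $Z$ gives the Riccati equation $2\,\zeta\,y'=\zeta-y^2-(\nu-2)\,y$. It follows that the $\zeta$-derivative of the expression in~\eqref{Phi} is
\begin{equation}\label{Derivative}
2\,\ell'\,\big(h-(y-\ell)\big)\,,
\end{equation}
where $\ell'>0$ by~\eqref{Z}. The product formula also shows that $\ell$ is concave, so $y\le2\,\ell$. In particular $y-\ell<0$ if $\zeta<0$.

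Let $\zeta=z^2>0$ and denote $z\,\frac d{dz}$ by a dot. The function $V:=z^2\,\frac{d^2}{dz^2}\,\ell(z^2)$ is positive, as it is $z^2$ times a variance by~\eqref{Z}. We have $\dot\ell=y$ and $\dot y=y+V$. The Riccati equation gives $V=z^2-y^2-(\nu-1)\,y$, and then
\[
\dot V=(\nu-1)\,y-(\nu-3+2\,y)\,V\,.
\]
Hence the quotient $R:=y/V$ solves
\begin{equation}\label{R}
\dot R=2\,y\,R-(R-1)\,\big((\nu-1)\,R+1\big)\,.
\end{equation}
It is analytic in $\zeta$ near $0$, and the expansion $\ell=\frac\zeta{2\nu}-\frac{\zeta^2}{4\nu^2(\nu+2)}+O(\zeta^3)$ yields
\begin{equation}\label{Rzero}
R=1+\frac{2\,y}{\nu+2}+O(y^2)\,.
\end{equation}
So $\dot R>0$ for small $z>0$. At a first zero of $\dot R$, Equation~\eqref{R} would give $\ddot R=2\,\dot y\,R>0$, which is impossible. Thus $R$ is increasing, and~\eqref{R} implies that
\begin{equation}\label{Rbound}
1<R\le1+\frac{2\,y}{\nu-1}\,.
\end{equation}

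Now set $h:=y-\ell$. Then $\dot h=V>0$ and $dy/dh=1+R$. Since $\dot y\ge y$, the function $y$ is unbounded, and so is $h$ by~\eqref{Rbound}. Hence $\zeta\mapsto y-\ell$ is an increasing bijection of $[0,+\infty)$. By~\eqref{Derivative}, the supremum in~\eqref{Phi} is achieved at the point $\zeta\ge0$ where $y-\ell=h$. We deduce that $\Phi_\nu(0)=0$ and
\[
\Phi_\nu'(h)=2\,(h+\ell)=2\,y(h)\,,
\]
where $y$ is now seen as a function of $h$.

\emph{Proof of\/} (i). As $R$ is increasing, $h\mapsto y(h)$ is convex, with $y(0)=0$. Thus $y(\lambda\,h)\le\lambda\,y(h)$, and (i) follows by integration.

\emph{Proof of\/} (ii). By~\eqref{Rbound}, $dy/dh\le2+\Phi_\nu'(h)/(\nu-1)$. An integration gives $y\le2\,h+\Phi_\nu(h)/(\nu-1)$.

\emph{Proof of\/} (iii). Let $n>d$. As a function of $y$, $R=R_\nu(y)$ solves
\[
\frac{dR}{dy}=\frac R{y\,(1+R)}\,\Big(2\,y\,R-(R-1)\,\big((\nu-1)\,R+1\big)\Big)\,.
\]
For $R>1$, the right-hand side is strictly decreasing in $\nu$. By~\eqref{Rzero}, $R_n<R_d$ for small $y>0$. At a first contact point we would have $R_n'<R_d'$, which is impossible. So $R_n<R_d$ for all $y>0$. Since $dh/dy=1/(1+R)$, we get $h_n(y)\ge h_d(y)$, that is, $y_n(h)\le y_d(h)$. A last integration gives $\Phi_n\le\Phi_d$.
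\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AC} {\sc R.~A. Adams and F.~H. Clarke}, {\em Gross's logarithmic Sobolev inequality: a simple proof}, Amer. J. Math., 101 (1979), pp.~1265--1269.

\bibitem{Baernstein} {\sc A.~Baernstein~II}, {\em Symmetrization in analysis}, Cambridge University Press, 2019.

\bibitem{BE} {\sc D.~Bakry and M.~\'Emery}, {\em Diffusions hypercontractives}, in S\'eminaire de probabilit\'es XIX, vol.~1123 of Lecture Notes in Math., Springer, 1985, pp.~177--206.

\bibitem{BGL} {\sc D.~Bakry, I.~Gentil, and M.~Ledoux}, {\em Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BDMN1} {\sc M.~Bonforte, J.~Dolbeault, M.~Muratori, and B.~Nazaret}, {\em Weighted fast diffusion equations (Part~I): Sharp asymptotic rates without symmetry and symmetry breaking in Caffarelli-Kohn-Nirenberg inequalities}, Kinet. Relat. Models, 10 (2017), pp.~33--59. arXiv:1602.08319.

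\bibitem{BDMN2} {\sc M.~Bonforte, J.~Dolbeault, M.~Muratori, and B.~Nazaret}, {\em Weighted fast diffusion equations (Part~II): Sharp asymptotic rates of convergence in relative error by entropy methods}, Kinet. Relat. Models, 10 (2017), pp.~61--91. arXiv:1602.08315.

\bibitem{BJM} {\sc M.~Bonnefont, A.~Joulin, and Y.~Ma}, {\em Spectral gap for spherically symmetric log-concave probability measures, and beyond}, J. Funct. Anal., 270 (2016), pp.~2456--2482.

\bibitem{BD} {\sc E.~Bou~Dagher and J.~Dolbeault}, {\em Parabolic carr\'e du champ estimates and symmetry results for weighted interpolation inequalities on the sphere}. Preprint arXiv:2612.48715.

\bibitem{CKN} {\sc L.~Caffarelli, R.~Kohn, and L.~Nirenberg}, {\em First order interpolation inequalities with weights}, Compos. Math., 53 (1984), pp.~259--275.

\bibitem{Carlen} {\sc E.~A. Carlen}, {\em Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal., 101 (1991), pp.~194--211.

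\bibitem{CW} {\sc F.~Catrina and Z.-Q. Wang}, {\em On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math., 54 (2001), pp.~229--258.

\bibitem{CNV} {\sc D.~Cordero-Erausquin, B.~Nazaret, and C.~Villani}, {\em A mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg inequalities}, Adv. Math., 182 (2004), pp.~307--332.

\bibitem{DD} {\sc M.~del Pino and J.~Dolbeault}, {\em Best constants for Gagliardo-Nirenberg inequalities and applications to nonlinear diffusions}, J. Math. Pures Appl., 81 (2002), pp.~847--875.

\bibitem{DEKL} {\sc J.~Dolbeault, M.~J. Esteban, M.~Kowalczyk, and M.~Loss}, {\em Improved interpolation inequalities on the sphere}, Discrete Contin. Dyn. Syst. Ser. S, 7 (2014), pp.~695--724.

\bibitem{DEL} {\sc J.~Dolbeault, M.~J. Esteban, and M.~Loss}, {\em Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math., 206 (2016), pp.~397--440.

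\bibitem{DELM} {\sc J.~Dolbeault, M.~J. Esteban, M.~Loss, and M.~Muratori}, {\em Symmetry for extremal functions in subcritical Caffarelli-Kohn-Nirenberg inequalities}, C. R. Math. Acad. Sci. Paris, 355 (2017), pp.~133--154.

\bibitem{DT} {\sc J.~Dolbeault and G.~Toscani}, {\em Improved interpolation inequalities, relative entropy and fast diffusion equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 30 (2013), pp.~917--934.

\bibitem{DZ} {\sc J.~Dolbeault and A.~Zuniga}, {\em Symmetry breaking and weighted Euclidean logarithmic Sobolev inequalities}. arXiv:2210.12488, 2022.

\bibitem{FLZ} {\sc S.~Fan, G.-D. Li, and J.~Zhang}, {\em Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality}. Preprint arXiv:2611.38792.

\bibitem{FS} {\sc V.~Felli and M.~Schneider}, {\em Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type}, J. Differential Equations, 191 (2003), pp.~121--142.

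\bibitem{Gross} {\sc L.~Gross}, {\em Logarithmic Sobolev inequalities}, Amer. J. Math., 97 (1975), pp.~1061--1083.

\bibitem{MW} {\sc C.~E. Mueller and F.~B. Weissler}, {\em Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere}, J. Funct. Anal., 48 (1982), pp.~252--283.

\bibitem{Stam} {\sc A.~J. Stam}, {\em Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control, 2 (1959), pp.~101--112.

\bibitem{Watson} {\sc G.~N. Watson}, {\em A treatise on the theory of Bessel functions}, second edition, Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
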